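\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\vnk}{V_{n,k}}
\newcommand{\bnk}{{\mathcal B}_{n,k}}
\newcommand{\rj}{{\mathcal R}_j}
\newcommand{\pnkj}{\Phi(n,k,j)}

\title[A short proof of positivity for spherical functions]
{A short proof of positivity for spherical functions of maximal Young subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~M.~Green proved that the spherical functions of the Gelfand pair
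$(S_n, S_k \times S_{n-k})$ have nonnegative coefficients in a canonical basis
of $k$-roots. We give a short proof of this theorem, including the fact that the
canonical basis is a basis. The main observation is that the $j$-th spherical
function is proportional to the sum of all positive $k$-roots that have $j$
antisymmetric factors, each joining $\{1, \ldots, k\}$ to its complement. This
also improves the known bound on the denominators by a factor of $j!$.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ and a subgroup $K$ form a {\it Gelfand pair} when no
irreducible representation occurs twice in the complex permutation module on
$G/K$. Each irreducible constituent then contains exactly one $K$-fixed vector in
which the identity coset has coefficient $1$. These vectors are the
{\it spherical functions} of the pair \cite[Chapter 4]{cst}.

We consider $G = S_n$ and $K = S_k \times S_{n-k}$, where $0 \leq k \leq n/2$.
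Write $[n] = \{1, \ldots, n\}$ and $x_I = \prod_{i \in I} x_i$, and put
$A = [k]$, so that $K$ is the stabilizer of the monomial $x_A$. Over $\Q$, the
permutation module is the span $\vnk$ of the monomials $x_I$ with
$I \subseteq [n]$ and $|I| = k$. It has the classical decomposition
$$
\vnk = V_0 \oplus V_1 \oplus \cdots \oplus V_k,
$$
where $V_j$ affords the irreducible character $\chi^{(n-j,j)}$
\cite[Chapter 6]{cst}. The $j$-th spherical function $\pnkj$ is thus the unique
$K$-fixed element of $V_j$ in which $x_A$ has coefficient $1$.

For $j > 0$, the monomials occur in $\pnkj$ with both signs. Green \cite{green}
found a basis $\bnk$ of $\vnk$, made up of products of linear forms
$x_p \pm x_q$, in which the negative coefficients disappear. For example,
\begin{equation}\label{eq:example}
\begin{aligned}
2\,\Phi(4,2,2) &= (x_1 - x_3)(x_2 - x_4) + (x_1 - x_4)(x_2 - x_3) \\
               &= (x_1 - x_2)(x_3 - x_4) + 2(x_1 - x_4)(x_2 - x_3),
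\end{aligned}
\end{equation}
and the two products in the second line belong to ${\mathcal B}_{4,2}$. His main
theorem \cite[Theorem 4.5]{green} expresses $\pnkj$ as a double symmetrization
of one such product, shows that its coefficients in $\bnk$ are nonnegative, and
bounds their denominators.

Our aim is to prove that theorem from first principles by generalizing the two
lines of \eqref{eq:example}. The first line generalizes to a sum of products, all
with coefficient $1$, that is visibly fixed by $K$ and visibly comes from a
Specht module. This replaces the composition series, the identification of its
factors by characters, and the cancellation argument with three types of terms in
\cite[\S4]{green}. The second line requires the basis. Here two identities take
the place of the nine relations in \cite[\S2]{green}, and Pascal's rule takes the
place of the correspondence with lattice words in \cite[\S3]{green}. Apart from
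the facts above, which are needed to define $\pnkj$, we quote only the
irreducibility of Specht modules.

Several ideas come from earlier work. The definitions are Green's, as is the plan
of obtaining a basis by removing defects and then counting; he traces his
relations to work with Xu \cite{gx}. Uncrossing by the three-term Ptolemy
relation is classical \cite{kr}, and Rhoades \cite{rhoades} used it to prove
positivity in type $A$. Unfolding type $D$ diagrams onto a doubled line is a
standard device; see Lejczyk and Stroppel \cite{ls}. It is also standard to study
these spherical functions through squarefree polynomials and inclusion maps
\cite{dunkl}, \cite[Chapter 6]{cst}, and we claim no novelty for Lemma
\ref{lem:specht}.

Section \ref{sec:kroots} shows that positive $k$-roots are sums of elements of
$\bnk$, and Section \ref{sec:canbas} shows that $\bnk$ is a basis. The main
theorem is Theorem \ref{thm:main}. Its denominator is $j!$ times smaller than the
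one in \cite{green}, and it corrects a normalizing constant (see Remark
\ref{rmk:constant}).

\section{\texorpdfstring{$k$}{k}-roots}\label{sec:kroots}

\begin{defn}\label{def:kroot}
A {\it positive $k$-root} is a product of $k$ factors $(x_p \pm x_q)$, each with
$p < q$, whose $2k$ indices are distinct elements of $[n]$. The other $n - 2k$
indices are {\it unused}. A factor is {\it symmetric} if its sign is $+$, and
{\it antisymmetric} if its sign is $-$.
\end{defn}

A positive $k$-root lies in $\vnk$, and it determines its factors by unique
factorization. The only positive $0$-root is $1$. In \cite{green}, a product of
forms $\pm x_p \pm x_q$ with distinct indices is called positive if its
lexicographically first monomial has positive coefficient. This is the same
notion, since that monomial takes the smaller index from each factor.

\begin{defn}[{\cite[Definition 2.6]{green}}]\label{def:defects}
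A {\it defect} of a positive $k$-root is any of the following configurations, in
which the indices that appear are ordered as $p < q < r < s$:
\begin{itemize}
\item[(i)] factors $(x_p \pm x_r)$ and $(x_q \pm x_s)$, with independent signs;
\item[(ii)] factors $(x_p \pm x_s)$ and $(x_q + x_r)$;
\item[(iii)] a factor $(x_p \pm x_r)$, with $q$ unused;
\item[(iv)] a factor $(x_p + x_q)$, with $r$ unused.
\end{itemize}
The set of defect-free positive $k$-roots is denoted by $\bnk$.
\end{defn}

\begin{prop}\label{prop:sum}
Every positive $k$-root is a sum of elements of $\bnk$, with repetitions allowed.
\end{prop}

\begin{proof}
Order the $2n$ symbols $\pm x_i$ by their values at the point
$\rho = (n, n-1, \ldots, 1)$:
$$
x_1 > x_2 > \cdots > x_n > -x_n > \cdots > -x_2 > -x_1.
$$
If $a > b$ are symbols with different indices, then $a - b$ has the form
$x_p \pm x_q$ with $p < q$. So for symbols $a > b > c > d$ with distinct indices,
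every factor in the identities
\begin{align}
(a - c)(b - d) &= (a - b)(c - d) + (a - d)(b - c), \label{eq:ptolemy} \\
(a - c) &= (a - b) + (b - c) \label{eq:split}
\end{align}
has this form. Each defect is the left side of one of them:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|cccc|c}
\text{defect} & \text{factors} & a & b & c & d & \text{identity} \\ \hline
\text{(i)}   & (x_p - x_r)(x_q \pm x_s)
             & x_p & x_q & x_r & \mp x_s & \text{\eqref{eq:ptolemy}} \\
\text{(i)}   & (x_q \pm x_s)(x_p + x_r)
             & x_q & x_r & \mp x_s & -x_p & \text{\eqref{eq:ptolemy}} \\
\text{(ii)}  & (x_p \pm x_s)(x_q + x_r)
             & x_p & x_q & \mp x_s & -x_r & \text{\eqref{eq:ptolemy}} \\
\text{(iii)} & (x_p \pm x_r)
             & x_p & x_q & \mp x_r & & \text{\eqref{eq:split}} \\
\text{(iv)}  & (x_p + x_q)
             & x_p & x_r & -x_q & & \text{\eqref{eq:split}}
\end{array}
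$$
Identity \eqref{eq:ptolemy} introduces no new index, and \eqref{eq:split}
introduces only an unused one. Hence a positive $k$-root with a defect is the sum
of two positive $k$-roots. Every positive $k$-root takes a positive integer value
at $\rho$, and the result follows by induction on this value.
\end{proof}

\section{The canonical basis}\label{sec:canbas}

To see that $\bnk$ is a basis, we bound its size by deleting the index $1$.

\begin{lemma}\label{lem:count}
If $0 \leq k \leq n/2$, then $|\bnk| \leq \binom{n}{k}$.
\end{lemma}

\begin{proof}
The case $k = 0$ is trivial, so let $k \geq 1$ and use induction on $n$.

Suppose that $\al \in \bnk$ uses the index $1$. Write
$\al = (x_1 \pm x_t)\al'$, and regard $\al'$ as a positive $(k-1)$-root on the
indices $2, \ldots, n$. Any defect of $\al'$ must involve the newly unused index
$t$. But such a defect of type (iii) or (iv) would give $\al$ a defect of type
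(i) or (ii), respectively, so $\al'$ is defect-free. By (iii), all unused indices
of $\al$ exceed $t$, so $t$ is the least unused index of $\al'$. Thus $\al$ is
determined by the sign in $(x_1 \pm x_t)$ together with $\al'$, and there are at
most $\binom{n-1}{k-1}$ choices for $\al'$.

If $n = 2k$, then the index $1$ is always used, and
$|\bnk| \leq 2\binom{n-1}{k-1} = \binom{n}{k}$.

If $n > 2k$, then $\al$ has an unused index, which exceeds $t$, so (iv) forces
the sign to be $-$. The elements of $\bnk$ that do not use $1$ are defect-free
positive $k$-roots on $2, \ldots, n$. Hence
$|\bnk| \leq \binom{n-1}{k-1} + \binom{n-1}{k} = \binom{n}{k}$.
\end{proof}

\begin{theorem}[Green]\label{thm:basis}
The set $\bnk$ is a $\Q$-basis of $\vnk$.
\end{theorem}

\begin{proof}
Given a $k$-subset $I$ of $[n]$, choose an injection
$f : I \to [n] \setminus I$. Expanding
$$
2^k x_I = \prod_{i \in I} \bigl( (x_i + x_{f(i)}) + (x_i - x_{f(i)}) \bigr)
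$$
writes $2^k x_I$ as a signed sum of positive $k$-roots. So $\bnk$ spans $\vnk$ by
Proposition \ref{prop:sum}, and it has at most $\dim \vnk$ elements by Lemma
\ref{lem:count}.
\end{proof}

\section{Main results}\label{sec:main}

Fix $j$ with $0 \leq j \leq k$. For $D \subseteq [n]$, let $S_D \leq S_n$ be the
group of permutations of $D$, and put $\sigma_D = \sum_{w \in S_D} w$.

We use one textbook fact: the products
\begin{equation}\label{eq:delta}
\delta = (x_{p_1} - x_{q_1}) \cdots (x_{p_j} - x_{q_j})
\end{equation}
with $2j$ distinct indices span an irreducible submodule of $V_{n,j}$ with
character $\chi^{(n-j,j)}$. This is the Specht module \cite[\S4]{james}. Indeed,
these products are the polytabloids, once $x_I$ is read as the tabloid of shape
$(n-j,j)$ with second row $I$.

\begin{lemma}\label{lem:specht}
Let $\delta$ be as in \eqref{eq:delta}, and let $C$ be the set of indices that it
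does not use. If $g$ is an $S_C$-invariant linear combination of the monomials
$x_L$ with $L \subseteq C$ and $|L| = k - j$, then $\delta g \in V_j$.
\end{lemma}

\begin{proof}
The polynomial $g$ is a multiple of the sum $e$ of all these monomials. Consider
the $S_n$-homomorphism
$$
u : V_{n,j} \to \vnk, \qquad u(x_I) = \sum_{J \supseteq I,\ |J| = k} x_J.
$$
By Schur's lemma, $u$ maps the Specht module into $V_j$. The coefficient of $x_J$
in $u(\delta)$ is the value of $\delta$ at the indicator vector of $J$. This is
zero unless $J$ contains exactly one index from each factor of $\delta$, and in
that case it is the coefficient of $x_{J \setminus C}$ in $\delta$. Therefore
$\delta e = u(\delta) \in V_j$.
\end{proof}

\begin{defn}\label{def:rj}
Let $\rj$ be the set of positive $k$-roots that have exactly $j$ antisymmetric
factors, each of the form $(x_p - x_q)$ with $p \leq k < q$.
\end{defn}

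\begin{theorem}\label{thm:main}
Let $n \geq 2$ and $0 \leq j \leq k \leq n/2$, and put
$$
M = \binom{k}{j} \frac{(n-k)!}{(n-2k)!}.
$$
\begin{itemize}
\item[{\rm (i)}] We have
$\displaystyle \pnkj = \frac{1}{M} \sum_{\al \in \rj} \al$.
\item[{\rm (ii)}] The coefficients of $\pnkj$ in the basis $\bnk$ are nonnegative
integer multiples of $1/M$. In particular, they are nonnegative integer multiples
of $1/N$, where
$$
N = j!\,M = \frac{k!\,(n-k)!}{(k-j)!\,(n-2k)!}.
$$
\item[{\rm (iii)}] With $A = [k]$ and $B = \{j+1, \ldots, n\}$, we have
$$
\pnkj = \frac{\sigma_A \sigma_B \be_j}{k!\,(n-k)!\,2^{k-j}\,(k-j)!},
\quad \text{where} \quad
\be_j = \prod_{i=1}^{j} (x_i - x_{k+i}) \prod_{i=j+1}^{k} (x_i + x_{k+i}).
$$
\end{itemize}
\end{theorem}

\begin{proof}
For each of the two formulas, we check that the right side is fixed by $K$, lies
in $V_j$, and contains $x_A$ with coefficient $1$.

(i) The group $K$ permutes $\rj$, so it fixes the sum. Group the terms according
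to the product $\delta$ of their antisymmetric factors. The terms with a given
$\delta$ add up to $\delta g$, where $g$ is the sum of all products of $k - j$
symmetric factors on disjoint pairs of the remaining indices. By Lemma
\ref{lem:specht}, the sum lies in $V_j$.

The coefficient of $x_A$ in $\al \in \rj$ is $1$ if every factor of $\al$ has
exactly one index in $A$, and is $0$ otherwise. To specify an $\al$ of the first
kind is to choose an injection $A \to [n] \setminus A$ and then to choose which
$j$ of the $k$ resulting factors are antisymmetric. There are $M$ ways to do so.

(ii) This follows at once from (i), Proposition \ref{prop:sum} and Theorem
\ref{thm:basis}.

(iii) The vector $\sigma_A \sigma_B \be_j$ is fixed by $S_A$. It is also fixed by
$S_{[n] \setminus A}$, which commutes with $S_A$ and is contained in $S_B$. Next,
write $\be_j = \delta\gamma$, where $\delta$ is the product of the antisymmetric
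factors, and let $C \subseteq B$ be the set of indices not used by $\delta$.
Lemma \ref{lem:specht} gives
$\sigma_C \be_j = \delta \cdot \sigma_C \gamma \in V_j$. Since
$\sigma_B \sigma_C = |C|!\,\sigma_B$, we get $\sigma_A \sigma_B \be_j \in V_j$.

A monomial $x_I$ of degree $k$ is sent to $x_A$ by exactly $(k-j)!\,(n-k)!$
elements of $S_B$ if $[j] \subseteq I$, and by none otherwise. There are
$2^{k-j}$ monomials with $[j] \subseteq I$ in $\be_j$, each with coefficient $1$.
Finally, applying $\sigma_A$ multiplies the coefficient of $x_A$ by $k!$. The
coefficient of $x_A$ in $\sigma_A \sigma_B \be_j$ is therefore the stated
denominator.
\end{proof}

\begin{rmk}\label{rmk:constant}
Parts (ii) and (iii) contain \cite[Theorem 4.5]{green}, with one correction. In
the arXiv version of that paper, the formula in (iii) has an extra factor
$(n-2k)!$ in the numerator, which should be deleted. For instance, if $n = 4$ and
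$k = j = 1$, then
$$
\sigma_A \sigma_B \be_1 = 6x_1 - 2x_2 - 2x_3 - 2x_4,
$$
so the constant must be $1/6$ rather than $1/3$. The factor arises because the
stabilizer of $\be_j$ in $S_B$ also contains the permutations of the $n - 2k$
unused indices. Green's statements about positivity and denominators are
unaffected.
\end{rmk}

\section{Concluding remarks}

\subsection{Denominators}

For $\Phi(4,2,2)$ we have $M = 2$ and $N = 4$, and \eqref{eq:example} shows that
$M$ is the least common denominator. This is not always so. The function
$$
\Phi(4,1,0) = (x_1 - x_2) + 2(x_2 - x_3) + (x_3 - x_4) + 2(x_3 + x_4)
$$
has integer coefficients, although $M = 3$.

\subsection{Other maximal Young subgroups}

Positivity does not depend on where the set $[n]$ is cut. Let
$j \leq m \leq n - j$, and replace the condition $p \leq k < q$ in Definition
\ref{def:rj} by $p \leq m < q$. The resulting set is nonempty, so its sum is
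positive at $\rho$ and hence nonzero. As in the proof of Theorem
\ref{thm:main} (i), the sum lies in $V_j$ and is fixed by $S_m \times S_{n-m}$.
By Proposition \ref{prop:sum}, the module $V_j$ therefore contains a nonzero
$S_m \times S_{n-m}$-fixed vector whose coefficients in $\bnk$ are nonnegative
integers.

\end{document}
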